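# Bandit Social Learning with Exploration Episodes: General Utilities and Tight Failure Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In episodic bandit social learning, self-interested Bayesian agents arrive one at a time, and each controls $m$ rounds of a shared bandit problem. Banihashem, Collina and Slivkins (2026) showed that the best arm is abandoned with probability at least $e^{-O(m)}$. They assume two arms with Beta priors, a symmetric utility and a small selection cost. We prove failure for every monotone utility, every positive cost and any number of arms, with probability at least $e^{-O(m\log m)}$. This is optimal up to the logarithm in the exponent. For symmetric utilities we determine the worst-case exponent up to a constant factor. In particular, for a fixed cost and scores of size $O(m)$, the failure probability is polynomial in $1/m$ rather than exponentially small.

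## 1 Introduction

A user who makes several decisions on a platform has a reason to experiment, and later users see what she finds. Banihashem, Collina and Slivkins (2026), henceforth BCS, asked whether such private exploration prevents *learning failures*, in which society gives up on the best alternative.

In their model, each agent makes $m$ decisions, pays a cost for each pull, and scores her rewards by a monotone function $f$. Their main theorem gives failure probability at least $q^m$ for two arms with Beta priors, symmetric $f$ and a small enough cost. They handle non-symmetric $f$ only for $m=2$. They handle arbitrary costs only for symmetric $f$ with $m=2$ and for $f\in\{\min,\max\}$. They leave the true dependence on $m$ open. So we ask:

> **(Q)** Do learning failures occur for every utility, cost and number of arms, and how likely are they?

**Our contributions.** We answer (Q) up to a logarithmic factor in the exponent.

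- For every monotone $f$, every cost and any number of arms, the failure probability is at least $e^{-O(m\log m)}$, with constants independent of $f$ and the cost. For small costs it is at least $e^{-O(m)}$.
- For symmetric $f$ it is at least $e^{-O(\min\{m,\log(1/\kappa)\})}$, under any independent full-support priors. Here $\kappa$ compares the stakes of one round with those of an episode. For a fixed cost, this is an exponential improvement over BCS.
- Upper bounds show that the symmetric result is tight in the worst case. For $f=\mathrm{sum}$, failure by margin $\delta$ has probability between $m^{-1-O(\delta)}$ and $m^{-1}$, up to constants.

We also show that Bayesian regret is linear whenever a perfect arm would be worth its cost. Finally, for Lipschitz $f$ we prove a qualitative form of the conjecture of BCS on general bounded rewards.

### 1.1 Related Work

BCS is the closest work. Their extension to more arms requires the additional arms to look much worse a priori, which we do not need. The case $m=1$ is the greedy algorithm, studied by Banihashem et al. (2023) and Slivkins et al. (2025).

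A single discounting agent can also settle on an inferior arm (Rothschild, 1974; Brezzi and Lai, 2000). Conversely, the regret of a Bayesian agent vanishes as she becomes patient (Aghion et al., 1991; Fudenberg and He, 2026). Our upper bounds follow the method of the latter works, comparing an optimal agent with one who runs a simple experiment.

From BCS we borrow the imitation of a worse arm by a better one, the case analysis for symmetric utilities, and the failure event used in Appendix E. Lemma D.1 was suggested by Bernoulli factories (Keane and O'Brien, 1994).

## 2 Model and Preliminaries

We use the model of BCS, with more general arms and priors.

**Arms and rewards.** There are $K\ge2$ arms, and arm $i$ gives Bernoulli rewards with mean $\mu_i$. The means are drawn independently from known priors with full support on $[0,1]$. A prior is *Beta-like* if its density is within a constant factor of some Beta density. Any round may be *skipped*, which gives reward $0$.

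**Agent utility.** Each agent controls one *episode* of $m\ge2$ rounds. Her utility is $f(\vec r)$ minus $c>0$ for each pull, where $\vec r\in\{0,1\}^m$ lists her rewards. The function $f$ is non-decreasing and non-constant, with $f(\vec0)=0$. It is *symmetric* if it depends only on the number of ones.

**Agent behavior.** Agent $e$ sees the whole history and uses a policy $\sigma_e$ that maximizes her posterior expected utility. Ties are broken by an arbitrary deterministic rule.

**Parameters.** An *increment* is the change in $f$ when one coordinate goes from $0$ to $1$. Let $w$ be the smallest increment and $w_+$ the smallest positive one. Put
$$R=f(\vec1)+mc,\qquad \kappa=(c+w)/R\le 1/m .$$
Utilities lie in an interval of length $R$. Constants in $O(\cdot)$ depend only on $K$ and the priors.

### 2.1 Regret

Let $v(\sigma\mid\vec\mu)$ be the expected utility of policy $\sigma$ given the means. Let $u(p)$ be the best expected utility with a single arm of known mean $p$.

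An arm of mean $p'>p$ can imitate an arm of mean $p$ more cheaply: pull it with probability $p/p'$ and skip otherwise. Hence the best value given $\vec\mu$ is $u(\max_i\mu_i)$. Also, $u$ is continuous, non-decreasing, and strictly increasing where it is positive. Define
$$\mathrm{Reg}(T)=\sum_{e\le T}\big(u(\max_i\mu_i)-v(\sigma_e\mid\vec\mu)\big),\qquad \mathrm{BReg}(T)=\mathbb E[\mathrm{Reg}(T)].$$

### 2.2 Preliminaries

Each arm's rewards are drawn in advance on a *tape*, and its $n$-th pull reveals entry $n$. Let $N_j$ be the total number of pulls of arm $j$. For a posterior $\pi$, write $\bar\pi$ for its mean and $\pi^+,\pi^-$ for its updates after a $1$ and a $0$. Updates commute, and $\overline{\pi^-}\le\bar\pi\le\overline{\pi^+}$.

## 3 Learning Failures and Regret

**Definition 3.1.** Event $\mathtt{FAIL}^j_{\delta,N}$ occurs if

- $\mu_j\ge\mu_i+\delta$ for all $i\ne j$;
- the two largest means lie in $(\delta,1-\delta)$;
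- $N_j\le N$.

Let $\mathtt{FAIL}_{\delta,N}=\bigcup_j\mathtt{FAIL}^j_{\delta,N}$.

For $K=2$, the event of BCS is $\mathtt{FAIL}^2_{\delta,N}$, where arm 2 has the lower prior mean. The union does not prescribe which arm is best.

**Lemma 3.2.** Let $j$ be the best arm under $\vec\mu$, and let $G=u(\mu_j)-u(\max_{i\ne j}\mu_i)$. Then
$$\mathbb E[\mathrm{Reg}(T)\mid\vec\mu]\ge T\,G\,\Pr[N_j\le N\mid\vec\mu]-R(N+1).$$

*Proof.* Let $p_e$ be the probability that episode $e$ pulls $j$, given $\vec\mu$ and the past. Modify $\sigma_e$ to skip from the moment it would first pull $j$. This changes its value by at most $Rp_e$, so the episode has regret at least $\max\{0,G-Rp_e\}$. Sum over the episodes that start with at most $N$ pulls of $j$. At most $N+1$ of these pull $j$. ∎

## 4 Failure Results and Techniques

Our main result places no condition on the utility or the cost.

**Theorem 4.1.** Consider any $K$, $m$, $f$ and $c$.

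(a) If the priors are Beta-like, then $\Pr[\mathtt{FAIL}_{1/10,N}]\ge e^{-O(m\log m)}$ for some $N=O(m\log m)$.

(b) If $c<4^{-m}w_+/m$, then under any full-support priors $\Pr[\mathtt{FAIL}_{1/10,N}]\ge e^{-O(m)}$ for some $N=O(m)$.

Symmetric utilities admit a much stronger bound.

**Theorem 4.2.** Let $f$ be symmetric, with $K$, $m$, $c$ and the full-support priors arbitrary. Put $\ell=\min\{m,\log(1/\kappa)\}$. Then $\Pr[\mathtt{FAIL}_{1/10,N}]\ge e^{-O(\ell)}$ for some $N=O(\ell)$.

*Remark.* BCS normalize $f\le m$ and $c\le1$. Then $\kappa\ge c/(2m)$, so the failure probability is at least $(c/2m)^{O(1)}$. For $f=\mathrm{sum}$, we have $\kappa=1/m$ at every cost.

For two arms we can also prescribe the abandoned arm. Part (a) below is the main theorem of BCS with the bound on cost removed.

**Theorem 4.3.** Consider two arms with Beta priors, and fix $j\in\{1,2\}$. For every sufficiently small $\delta>0$ there is $C_\delta>0$, depending only on $\delta$ and the priors, such that:

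(a) for symmetric $f$ and any $c$, $\Pr[\mathtt{FAIL}^j_{\delta,N}]\ge C_\delta\, e^{-O(m)}$ for some $N=O(m)$;

(b) for $f=\mathrm{sum}$ and $c\le\delta$, $\Pr[\mathtt{FAIL}^j_{\delta,N}]\ge C_\delta\, m^{-1-O(\delta)}$ for some $N=O_\delta(\log m)$.

Next, we bound the failure probability from above.

**Theorem 4.4.** Consider two arms with any full-support priors. For all $N$ and $\delta\in(0,\frac12)$, the probability of $\mathtt{FAIL}_{\delta,N}$ is at most:

(a) $4e^{-\delta m}$, if $f=\min$ and $c\le(\delta(1-\delta))^m/m$;

(b) $4(1+a\delta/2)^{-m}$, if $f(\vec r)=(1+a)^{\sum_t r_t}-1$ with $a\in(0,1]$ and $c\le1/m$;

(c) $2/(\delta^2m)$, if $f=\mathrm{sum}$ and $c\le\delta$.

*Remark.* Part (a) shows that Theorem 4.1(b) is tight, and that Theorem 4.1(a) is tight up to the logarithm. In part (b), take $c=a/m$ and $a\in[(\log m)/m,1]$. Then $\log(1/\kappa)=\Theta(am)$, and the bound is $4e^{-\Omega(\delta\ell)}$. So Theorem 4.2 is tight for every order of $\ell$ from $\log m$ to $m$.

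**Corollary 4.5.** For any $K$, $m$, $f$, $c$ and full-support priors, $\mathrm{BReg}(T)=\Omega(T)$ if $u(1)>0$, with constants depending on the instance. Otherwise $\mathrm{BReg}(T)=0$.

### 4.1 Proof Sketches for the Theorems

**A race between the arms.** We give all arms the same initial rewards. The first arm to use them up becomes the *leader*, and its *rivals* receive long runs of zeros. Suppose the rivals are rarely pulled afterwards. Then the last rival to finish its run has few pulls, and we can resample its mean to make it the best arm (Appendix B).

**Symmetric utilities.** Pulling a rival that is surely worse than the leader loses $\Omega(c+w)$. This margin survives a posterior doubt of order $\kappa$, which $O(\log(1/\kappa))$ samples achieve (Appendix C).

**General utilities.** Now a surely worse arm can be optimal, because its reward is uncorrelated with the leader's mean. BCS give a two-round example. We therefore count these pulls instead of excluding them.

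We compare the agent with one who has no rivals but gets about $\log m$ free samples of the leader. Each pull of a rival uses up $c/2$ of that agent's advantage. Over the whole process, one extra sample per episode is worth at most $mc$ in total. This leaves $O(m\log m)$ pulls of rivals (Appendix D).

## 5 Discussion and Extensions

**Beyond Bernoulli rewards.** If the constants may depend on the cost, a short argument covers general rewards and priors (Appendix G).

**Theorem 5.1.** Let rewards lie in $[0,1]$, let $f$ be Lipschitz, and let $c>0$. Draw each arm's reward distribution independently, from an arbitrary prior on a family of mutually absolutely continuous distributions. Suppose the mean of arm $j$ satisfies $\Pr[\mu_j<\varepsilon]>0$ for all $\varepsilon>0$. Then there is $N$ such that $\Pr[N_j\le N]>0$ under every choice of distributions from these families, including those for which arm $j$ is best.

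**What remains open.** We have not removed the logarithm from Theorem 4.1(a). It matters only for non-symmetric $f$ with costs too large for part (b). We also do not know whether Theorem 4.2 holds without symmetry, or whether the abandoned arm can be prescribed in Theorems 4.1 and 4.2.

## Impact Statement

This work is theoretical. It indicates that longer user sessions can be a weak substitute for deliberate exploration by a platform.

## Appendix A. Additional Preliminaries

**Values.** A *node* consists of the rewards $h$ received so far in the episode and the current posteriors. It has $k=m-|h|$ rounds left. Its value $V_h$ is the optimal expectation of the score minus future costs.

Let $Q^i$ be the value of pulling arm $i$ and then playing optimally. If arm $i$ has posterior $\pi$, then, suppressing the other posteriors,
$$Q^i=\bar\pi V_{h1}(\pi^+)+(1-\bar\pi)V_{h0}(\pi^-)-c.$$
Skipping has value $V_{h0}$. Every outcome has positive probability, so agents take a value-maximizing action at every node they reach.

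**Lemma A.1.** We have $V_{h0}\le V_{h1}$. For each arm, $V_h(\pi^-)\le V_h(\pi)\le V_h(\pi^+)$.

*Proof.* After $h1$ the agent can copy her policy after $h0$, which gives the first claim.

For the second, use induction on $k$. Passing from $\pi$ to $\pi^+$ raises the value of every child node. If this arm is the one pulled, it also moves probability to the success child, and $V_{h1}(\pi^+)\ge V_{h0}(\pi^-)$. The argument for $\pi^-$ is symmetric. ∎

**One arm alone.** Designate a *leader*, with mean $\mu$ and posterior $\pi$. Call the other arms *rivals*. Let $\hat V_h(\pi)\le V_h$ be the value when rivals are unavailable.

Let $F_h(p)$ be the expected score if the remaining rewards are i.i.d. Bernoulli$(p)$. Put $W_h=\mathbb E_\pi F_h(\mu)$ and $d_h=F_{h1}-F_{h0}$. With one arm, always pulling maximizes the score, so
$$W_h-kc\le\hat V_h\le W_h,\qquad W_{h1}-W_{h0}=\mathbb E\,d_h(\mu),\qquad W_h-W_{h0}=\mathbb E[\mu\, d_h(\mu)].\tag{1}$$

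A node is *$(n,\gamma)$-separated* if, after any $n$ or fewer further samples of each arm, the leader's posterior mean is in $[\frac12,\frac34]$ and each rival's is at most $\gamma$.

The function $d_h$ is a non-negative combination of terms $\mu^a(1-\mu)^b$ with $a+b=k-1$. So at a $(k+J,\gamma)$-separated node, for an integer $J\ge0$,
$$\mathbb E[\mu d_h]\ge\tfrac12\mathbb E d_h,\qquad \mathbb E[(1-\mu)^Jd_h]\le2^{-J}\mathbb Ed_h,\qquad\mathbb E(1-\mu)^J\le2^{-J}.\tag{2}$$

**Concentration.** Part (a) below is due to Diaconis and Freedman (1990), and part (c) is a classical ballot inequality. We include the short proofs.

**Lemma A.2.** Suppose an arm has $n$ samples with average $\hat p$.

(a) For $\eta>0$, the posterior probability of $|\mu-\hat p|>\eta$ is at most $Ce^{-\eta^2n}$, where $C$ depends only on $\eta$ and the prior.

(b) If $n$ exceeds an absolute constant, then given $\mu$, with probability at least $\frac34$ all later averages are within $0.01$ of the interval between $\hat p$ and $\mu$.

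(c) Separately, let $Z_t$ be a random walk with i.i.d. steps that are at most $1$ and have mean at least $\delta$. Then $\sum_{t\le n}\Pr[Z_1,\dots,Z_t>0]\ge\delta n$ for all $n$. In particular, the walk stays positive forever with probability at least $\delta$.

*Proof.* (a) The likelihood is proportional to $e^{-n\,\mathrm{KL}(\hat p\|\mu)}$. By Pinsker's inequality, this is at most $e^{-2\eta^2n}$ when $|\mu-\hat p|>\eta$. It is at least $e^{-\eta^2n}$ on the interval $(1-t)\hat p+[0,t]$, where $t=1-e^{-\eta^2}$. Full support bounds the prior mass of such intervals from below.

(b) By Hoeffding's inequality, the sum of the next $t$ samples deviates from $t\mu$ by more than $0.01(n+t)$ with probability at most $2e^{-2(2n+t)/10^4}$. Sum over $t$.

(c) Reversing the steps shows that the $t$-th term is the probability of a strict record at time $t$. Each record raises the running maximum by at most $1$, and that maximum is at least $Z_n$. ∎

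## Appendix B. Reduction to Traps

Let $L$ be a multiple of $3$ exceeding a large prior-dependent constant, and let $\varepsilon\le1/20$. A history is an *$(L,\varepsilon)$-trap* if

- some leader has at least $L$ pulls, with average in $[0.65,0.68]$;
- every rival has at least $L/\varepsilon$ pulls, with average at most $2\varepsilon$.

Starting from a trap, let $\Pr^\circ$ be the law of the process in which the leader's mean is drawn from its posterior and every pull of a rival returns $0$.

The leader is *steady* if its mean is in $[0.64,0.69]$ and its average stays in $[0.63,0.70]$ forever. By Lemma A.2(a,b), $\Pr^\circ[\text{steady}]\ge\frac12$.

**Lemma B.1.** Suppose that from every $(L,\varepsilon)$-trap,
$$\Pr{}^\circ[\text{the leader is steady and rivals get at most } H\text{ more pulls}]\ge\tfrac14 .$$
Put $L'=\lceil L/\varepsilon\rceil$ and $N=L+L'+H$. Then
$$\Pr[\mathtt{FAIL}_{1/10,N}]\ge e^{-O(N)}\prod_j\Pr\big[\mu_j\in[\varepsilon/2,\varepsilon]\big].$$

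*Proof.* **Step 1: the race.** Run the process with every tape equal to $110110\ldots$ Let $i$ be the first arm to be pulled $L$ times, or any arm if there is none. This index is deterministic. Let $E$ be the event that:

- every tape starts with the first $L$ entries of this pattern;
- $\mu_i\in[0.66,0.67]$, and the first $n$ entries of tape $i$ have average in $[0.65,0.68]$ for all $n\ge L$;
- for each $j\ne i$, we have $\mu_j\in[\varepsilon/2,\varepsilon]$, the next $L'$ entries of tape $j$ are zeros, and for every $t$ at most $L+2\varepsilon t$ of the following $t$ entries are ones.

Given $\mu_i$, the conditions on tape $i$ have probability at least $\frac34 4^{-L}$, by Lemma A.2(b).

Given $\mu_j$, the conditions on tape $j$ have probability at least $\frac12(\varepsilon/2)^L2^{-L'}$. To see this, let $X_t$ count the ones among the following $t$ entries. Then $2^{X_t-2\varepsilon t}$ is a supermartingale, so it ever reaches $2^L$ with probability at most $2^{-L}$.

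Since $L\log(2/\varepsilon)\le L'$, we get $\Pr[E]\ge e^{-O(N)}\prod_j\Pr[\mu_j\in[\varepsilon/2,\varepsilon]]$.

**Step 2: some rival gets few pulls.** For $j\ne i$, let $A_j$ be the event that $N_j\le N$, that $\mu_i\in[0.64,0.69]$, and that all means other than $\mu_i,\mu_j$ are at most $\frac12$. Let $\tau$ be the first time at which every arm other than $i$ has $L+L'$ pulls.

On $E\cap\{\tau=\infty\}$, some $A_j$ holds. On $E\cap\{\tau<\infty\}$, arm $i$ reached $L$ pulls first, so the history at time $\tau$ is a trap with leader $i$. The rival pulled at time $\tau$ has exactly $L+L'$ pulls.

Condition on any such history. By Lemma A.2(a), with probability at least $2^{-K(H+1)}$ every rival has mean at most $\frac12$ and shows zeros in its next $H$ tape entries. This event is independent of arm $i$. On it, the process agrees with the $\Pr^\circ$ process whenever the latter pulls rivals at most $H$ times. So some $A_j$ holds with conditional probability at least $2^{-K(H+1)}/4$.

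Hence $\Pr[A_j]\ge e^{-O(N)}\Pr[E]$ for some fixed $j\ne i$.

**Step 3: resampling.** Event $A_j$ depends on arm $j$ only through the first $N$ entries of its tape. If $\mu_j\in[0.8,0.89]$, every string of $N$ entries has probability at least $10^{-N}$. Therefore
$$\Pr\big[A_j,\ \mu_j\in[0.8,0.89]\big]\ge10^{-N}\Pr\big[\mu_j\in[0.8,0.89]\big]\Pr[A_j].$$
The event on the left implies $\mathtt{FAIL}^j_{1/10,N}$. ∎

## Appendix C. Proof of Theorem 4.2: Symmetric Functions

For symmetric $f$, write $f(s)$ for the score with $s$ ones, and $V(s,k)$ for the value with $s$ ones so far and $k$ rounds left. We use two consequences of symmetry.

- Skips can be postponed, so it is optimal either to pull now or to *stop* and receive $f(s)$.
- *Swapping:* pulling $i$ and then $j$, regardless of the first outcome, has the same value as pulling $j$ and then $i$.

**Lemma C.1.** At a $(k,\frac14)$-separated node with $k\ge1$ rounds left, every rival $j$ satisfies $Q^j\le V-(c+w)/12$.

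*Proof.* Call the leader arm 1, and use induction on $k$. By induction no rival is used later, so later values depend only on the leader's posterior. Let $p\le\frac14$ be the posterior mean of $j$. Consider the optimal action after $j$ is pulled.

**Case I: stop after a failure.** This includes $k=1$. Let $G=V(s+1,k-1,\pi)-f(s)\ge w$. Then $Q^j\le f(s)+G/4-c$. By Lemma A.1, $Q^1\ge f(s)+G/2-c$. Since $V\ge\frac34Q^1+\frac14f(s)$, we get $V-Q^j\ge G/8+c/4$.

**Case II: pull the leader after both outcomes.** By swapping, $Q^j$ is the value of pulling the leader and then $j$. By induction, that second pull loses at least $(c+w)/12$ at both children.

**Case III: stop after a success, and pull the leader after a failure.** Put $V^+=V(s+1,k-2,\pi^+)$ and $V^-=V(s,k-2,\pi^-)$. Then
$$Q^j=pf(s+1)+(1-p)\big(\bar\pi V^++(1-\bar\pi)V^--c\big)-c .$$
Pulling the leader first, and $j$ after a failure, gives
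$$Q^1\ge\bar\pi V^++(1-\bar\pi)\big(pf(s+1)+(1-p)V^--c\big)-c .$$
Subtracting,
$$Q^1-Q^j\ge p\bar\pi\,(V^+-f(s+1))+(\bar\pi-p)c\ge c/4.$$
Stopping after the success is optimal although a round remains, so $\bar\pi w\le c$. Hence $w\le 2c$ and $c/4\ge(c+w)/12$. ∎

*Proof of Theorem 4.2.* We apply Lemma B.1 with $\varepsilon=1/20$ and $H=0$. It suffices to show that no rival is pulled from a trap while the leader's average is in $[0.63,0.70]$. Either of two choices of $L$ works.

First let $L$ be a large multiple of $m$. By Lemma A.2(a), the node is $(m,\frac14)$-separated, and Lemma C.1 applies.

Next let $L$ be a large enough constant times $\log(1/\kappa)$. Condition the leader's posterior on $[\frac12,\frac34]$ and each rival's on $[0,\frac14]$. By Lemma A.2(a), this changes the joint posterior by less than $\kappa/24$ in total variation. So it changes $V$ and $Q^j$ by less than $\kappa R/24=(c+w)/24$ each. The conditioned node is separated, so Lemma C.1 gives $Q^j<V$ at the original node. ∎

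## Appendix D. Proof of Theorem 4.1: Arbitrary Aggregation Functions

### D.1 Small costs

For part (b), take $\varepsilon=1/20$, $H=0$, and $L$ a large multiple of $m$. As above, it suffices to show that no rival $j$ is optimal at a $(k,\frac14)$-separated node. By induction on $k$, later values equal $\hat V$.

If $d_h\equiv0$, the current reward is irrelevant, and skipping beats $j$ by $c$.

Otherwise $\mathbb Ed_h\ge4^{-(k-1)}w_+$, since every sequence of $k-1$ leader rewards has probability at least $4^{-(k-1)}$. By (1) and (2),
$$V_h-Q^j\ge\big(W_{h0}+\tfrac12\mathbb Ed_h-kc\big)-\big(W_{h0}+\tfrac14\mathbb Ed_h-c\big)\ge4^{-m}w_+-mc>0.\qquad∎$$

### D.2 Free samples

Set $J=\lceil\log_2(3m)\rceil$, $\rho=1-1/J$ and $\gamma=1/(24J)$. On functions $\varphi$ of the leader's posterior, define
$$A\varphi(\pi)=\bar\pi\varphi(\pi^+),\qquad S\varphi(\pi)=(1-\bar\pi)\varphi(\pi^-),\qquad T=A+S,\qquad B=(1-\rho)\sum_{n\ge0}\rho^nT^n .$$
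These operators commute and preserve order. The operator $T$ averages over one free sample, and $B$ averages over a geometric number of them. Both fix functions that are linear in $\pi$. A sample can be ignored, so $T\hat V_h\ge\hat V_h$. Also,
$$B-1=\sum_{n\ge0}\rho^{n+1}T^n(T-1).\tag{3}$$

Let $U_h=B\hat V_h$. Applying $B$ to the corresponding inequalities for $\hat V$ gives
$$\hat V_h\le U_h\le W_h,\qquad U_{h1}\ge U_{h0},\qquad U_h\ge U_{h0},\qquad U_h\ge AU_{h1}+SU_{h0}-c.\tag{4}$$
Put $\Gamma_h=U_{h1}-\hat V_{h0}$. Then $\Gamma_h\ge U_{h1}-U_{h0}\ge0$.

Call a node with $k$ rounds left *secure* if both of the following hold:

- it is $(k+J,\gamma/2)$-separated;
- after any $k$ or fewer further samples of a rival, one more success raises that rival's posterior mean by at most $1/(2m)$.

Children of secure nodes are secure.

**Lemma D.1.** At a secure node with $k\ge1$, we have $U_h\ge U_{h0}+\gamma\Gamma_h-c/2$.

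*Proof.* Let $g=A\hat V_{h1}+S\hat V_{h0}-\hat V_{h0}$. This is the gain from pulling the leader rather than skipping, before the cost. It satisfies $g\ge(T-1)\hat V_{h0}\ge0$.

At every posterior, $\hat V_h-\hat V_{h0}\ge\max\{0,g-c\}\ge(g-c)/4$. Hence
$$U_h-U_{h0}\ge(Bg-c)/4.\tag{5}$$

We now bound $\Gamma_h=(U_{h0}-\hat V_{h0})+BD$, where $D=\hat V_{h1}-\hat V_{h0}$. By (3), the first term is at most $\frac{\rho}{1-\rho}Bg\le J\,Bg$.

For the second term, $\hat V_{h1}\le T\hat V_{h1}$ gives $D\le g+SD$. Iterating,
$$D\le\sum_{n<J}S^ng+S^JD.$$
For $n<J$ we have $BS^ng\le BT^ng\le\rho^{-n}Bg\le4Bg$.

It remains to bound $BS^JD$. By (1), at every posterior,
$$D\le\mathbb Ed_h+mc,\qquad g\ge\mathbb E[\mu d_h]-mc.$$
The right sides are linear in the posterior. Together with (2), they give
$$BS^JD\le\mathbb E\big[(1-\mu)^J(d_h+mc)\big]\le2^{-J}(\mathbb Ed_h+mc)\le2^{-J}(2Bg+3mc)\le Bg+c .$$

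Altogether $\Gamma_h\le6J\,Bg+c$. Substituting into (5) proves the lemma. ∎

From now on, $\xi$ denotes the rivals' posteriors. When a rival $j$ is fixed, $\xi^\pm$ denotes the update of its posterior. Let $\Psi_h=U_h(\pi)-V_h(\pi,\xi)$.

**Lemma D.2.** At a secure node, $\Psi_h\ge0$. Moreover:

- if skipping is optimal, $\Psi_h\ge\Psi_{h0}$;
- if the leader is optimal, $\Psi_h$ is at least the expectation of $\Psi$ at the next node;
- if a rival is optimal, $\Psi_h\ge\Psi_{h0}(\pi,\xi^-)+c/2$.

*Proof.* Use induction on $k$, noting that $\Psi=0$ when $k=0$. The first two bullets follow from (4).

Suppose a rival with posterior mean $p\le\gamma$ is optimal. By induction, $V_{h1}(\xi^+)\le U_{h1}$. Also $V_{h0}(\xi^-)\ge\hat V_{h0}$. Therefore
$$V_h-V_{h0}(\xi^-)=p\big(V_{h1}(\xi^+)-V_{h0}(\xi^-)\big)-c\le\gamma\Gamma_h-c .$$
Subtracting this from Lemma D.1 gives the third bullet. In each case $\Psi_h\ge0$ follows. ∎

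### D.3 An episode that pulls a rival also pulls the leader

**Lemma D.3.** Fix a rival $j$. If the nodes $(h,\pi,\xi)$ and $(h,\pi,\xi^+)$ are secure, then $V_h(\xi^+)\le V_h(\xi)+c/\gamma$.

*Proof.* Let $\theta=1/(\gamma m)$. We show by induction on $k$ that
$$(1+\theta)V_h(\xi^+)\le V_h(\xi)+\theta U_h.\tag{6}$$
This suffices, because $U_h-V_h(\xi^+)\le W_h-\hat V_h\le mc$. Equality holds in (6) when $k=0$. For $k\ge1$, consider the optimal action at $\xi^+$.

Suppose it is not arm $j$. Then its outcome probabilities are the same at $\xi$ and $\xi^+$. By (4) or Lemma D.1, $U_h$ is at least the corresponding average of $U$ over the children, minus the cost of the action. So (6) follows by averaging the induction hypothesis.

Suppose it is arm $j$. Let its posterior means at $\xi$ and $\xi^+$ be $p$ and $p^+$. Security gives $p^+\le\gamma/2$ and $0\le p^+-p\le1/(2m)=\theta\gamma/2$. The induction hypothesis at both children yields
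$$\begin{aligned}(1+\theta)\big(V_h(\xi^+)+c\big)&\le p^+V_{h1}(\xi^+)+(1-p^+)V_{h0}(\xi^-)+\theta\big(U_{h0}+p^+\Gamma_h\big)\\&\le V_h(\xi)+c+(p^+-p)\Gamma_h+\theta\big(U_{h0}+p^+\Gamma_h\big)\\&\le V_h(\xi)+c+\theta\big(U_{h0}+\gamma\Gamma_h\big).\end{aligned}$$
The second line uses $V_{h1}(\xi^+)-V_{h0}(\xi^-)\le\Gamma_h$. Lemma D.1 now gives (6). ∎

**Lemma D.4.** Suppose an episode starts at a secure node. Follow the agent's policy along the all-zero reward sequence. If it pulls a rival on this path, it also pulls the leader on this path.

*Proof.* Suppose not. Consider the last pull on the path, made at node $h$, of a rival $j$ with posterior mean $p\le\gamma/2$.

After a failure the agent skips all remaining rounds and scores $0$. So $V_h=pX-c$, where $X=V_{h1}(\pi,\xi^+)$. Since $V_h\ge0$, we have $X\ge2c/\gamma$.

By Lemmas A.1 and D.3,
$$V_{h1}(\pi^+,\xi)\ge V_{h1}(\pi,\xi)\ge X-c/\gamma\ge X/2.$$
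Pulling the leader is therefore worth at least $X/4-c>pX-c$. This contradicts optimality. ∎

### D.4 Proof of Theorem 4.1(a)

Let each prior density be within a factor $\Lambda\ge1$ of a Beta density. Then each posterior density is within a factor $\Lambda^2$ of the corresponding Beta posterior. After $n$ samples with $s$ ones:

- the posterior mean is at most $\Lambda^2(s+O(1))/n$;
- a success raises it by the ratio of the posterior variance to the posterior mean, which is at most $\Lambda^4/n$.

Take $\varepsilon=\gamma/(6\Lambda^2)$, and let $L$ be a large multiple of $m$. Start from a trap and work under $\Pr^\circ$. By these two bounds and Lemma A.2(a), an episode starts at a secure node whenever the leader's average is then in $[0.63,0.70]$. Call such episodes *good*.

Let $H_e$ be the number of pulls of rivals in episode $e$, and let $\varphi=U_\emptyset-\hat V_\emptyset\ge0$. In a good episode that starts with leader posterior $\pi$, Lemma D.2 gives
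$$\mathbb E^\circ[H_e\mid\text{past}]\le(2/c)\,\Psi_\emptyset\le(2/c)\,\varphi(\pi).$$

Under $\Pr^\circ$, an episode follows the all-zero path until it first pulls the leader. By Lemma D.4, a good episode either surely pulls the leader or surely pulls no rival. The good episodes of the first kind start with distinct numbers of leader samples. Therefore, evaluating at the trap's posterior,
$$\mathbb E^\circ\sum_{e\text{ good}}H_e\le\frac2c\sum_{n\ge0}T^n\varphi\le\frac{2J}c\sum_{n\ge0}T^n(T-1)\hat V_\emptyset\le\frac{2J}c\big(W_\emptyset-\hat V_\emptyset\big)\le2Jm .$$
The second inequality uses (3), and the third is a telescoping sum.

By Markov's inequality, the good episodes contain at most $8Jm$ pulls of rivals with probability at least $\frac34$. If the leader is steady, all episodes that start after the trap are good. The episode already in progress adds at most $m$ pulls.

So Lemma B.1 applies with $H=8Jm+m$, giving $N=O(m\log m)$. Finally, Beta-like priors give $[\varepsilon/2,\varepsilon]$ probability at least $\varepsilon^{O(1)}$. ∎

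## Appendix E. Proof of Theorem 4.3: A Prescribed Arm

By relabeling, take $j=2$. Let $\lambda=\mathbb E[\mu_1]/4$ and $\delta\le\lambda/10$. Consider the event that:

- $\mu_1\in[3\lambda+\delta,3\lambda+2\delta]$, and every running average of tape 1 is at least $3\lambda$;
- $\mu_2\in[3\lambda+3\delta,3\lambda+4\delta]$, and tape 2 starts with $N$ zeros.

By Lemma A.2(c), its probability is $\Omega_\delta\big((1-3\lambda-4\delta)^N\big)$. On this event, the Beta posterior $\pi$ of arm 1 always has $\bar\pi\ge3\lambda$.

It remains to choose $N$ so that, after $N$ zeros from arm 2, we have $M:=V-Q^2>0$ whenever $\bar\pi\ge3\lambda$. We use the notation of Appendix C.

**Part (a).** Put $p_0=\lambda^2/(4m)$. For some $N=O(m)$, the posterior mean of arm 2 after $N$ zeros is at most $p_0$, and it stays at most $\lambda$ after any $m$ more samples. Both claims below concern nodes where this mean stays at most $\lambda$ for the remaining $k\ge1$ rounds.

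*Claim 1. If $\bar\pi\ge\lambda$, then $V\le Q^1+c$.*

Stopping is worth $f(s)\le Q^1+c$. If $k=1$, then $Q^2\le Q^1$. If $k\ge2$, induction shows that $Q^2$ exceeds the value of "arm 2, then arm 1" by at most $c$. By swapping, that value is at most $Q^1$.

*Claim 2. If arm 2 has posterior mean $p\le p_0$, then $M\ge c\big((\bar\pi-2\lambda)/2-kp_0\big)$.*

Use induction on $k$. Since $M\ge0$, we may assume that the right side is positive, so $\bar\pi>2\lambda$. By induction, arm 2 is not optimal after its own failure. Two cases remain.

Suppose arm 1 is optimal after that failure. By Claim 1 at the success child, $Q^2$ exceeds the value of "arm 2, then arm 1" by at most $pc$. Swapping gives $M\ge\mathbb E[M']-pc$, where $M'$ is the value of $M$ after one pull of arm 1. The claim follows because $\bar\pi$ is a martingale.

Suppose instead that the agent stops after that failure. Then $Q^2=f(s)+pG-c$, where $G+f(s)$ is the value after a success. It suffices to show $M\ge c/2$, which is immediate if $pG\le c/2$. So assume $G>2mc/\lambda^2$.

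Let $\Phi(x)=\mathbb Ef(s+1+\mathrm{Bin}(k-1,x))-f(s)$, which is non-negative and non-decreasing. Given $\mu_1$ and the past, each later reward has mean at most $\max\{\mu_1,\lambda\}$. Also $\Pr[\mu_1\ge\lambda]\ge\bar\pi-\lambda\ge\lambda$. Hence
$$G\le\mathbb E\Phi(\mu_1)+\Phi(\lambda)\le(2/\lambda)\,\mathbb E\Phi(\mu_1).$$
Always pulling arm 1 shows that
$$V-f(s)\ge\mathbb E[\mu_1\Phi(\mu_1)]-mc\ge\bar\pi\,\mathbb E\Phi(\mu_1)-mc\ge\lambda^2G-mc.$$
So $M\ge(\lambda^2-p)G-mc+c\ge c$, proving Claim 2.

For $\bar\pi\ge3\lambda$, Claim 2 gives $M\ge c(\lambda/2-\lambda^2/4)>0$.

**Part (b).** Put $z=3\lambda-\delta>c$. First suppose that the posterior of arm 2 is supported on $[0,z]$. We show by induction on $k$ that $M\ge\bar\pi-z$.

We may assume $\bar\pi>z$. The case $k=1$ is immediate. For $k\ge2$, after either outcome of arm 2, arm 1 beats arm 2 by induction, and it beats stopping because $\bar\pi>c$. Swapping gives $M\ge\mathbb E[M']\ge\bar\pi-z$.

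After $N$ zeros, the actual posterior gives $\{\mu_2>z\}$ probability at most
$$\frac{(1-z)^N}{(1-\delta)^N\,\Pr[\mu_2\le\delta]}.$$
This is at most $\delta/(5m)$ for some $N=\log m\big/\log\frac{1-\delta}{1-z}+O_\delta(1)$. Since $R\le2m$, conditioning on $\mu_2\le z$ changes $M$ by less than $\delta$. So $M>0$ whenever $\bar\pi\ge3\lambda$.

For this $N$, we have $(1-3\lambda-4\delta)^N=\Omega_\delta(m^{-1-O(\delta)})$. ∎

## Appendix F. Proof of Theorem 4.4: Upper Bounds

Fix an arm $j$, and let $i$ be the other arm. Let $\mathcal F_e$ be the history before episode $e$, and $\mathcal F_\infty$ the entire history. Put $y=\mu_i$ if $N_i=\infty$, and $y=0$ otherwise. By the law of large numbers, $y$ is $\mathcal F_\infty$-measurable.

**Lemma F.1.** Almost surely on $\{N_j<\infty\}$, every deterministic per-episode policy $\sigma$ satisfies $\mathbb E[v(\sigma\mid\vec\mu)\mid\mathcal F_\infty]\le u(y)$.

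*Proof.* Let $p^a_e$ be the probability, given $\mathcal F_e$, that episode $e$ pulls arm $a$. By Lévy's extension of the Borel–Cantelli lemma, $p_e^a\to0$ almost surely on $\{N_a<\infty\}$.

Optimality of $\sigma_e$ and the modification used in Lemma 3.2 give
$$\mathbb E[v(\sigma\mid\vec\mu)\mid\mathcal F_e]\le\min\big\{\mathbb E[u(\mu_i)\mid\mathcal F_e]+Rp^j_e,\ R(p_e^i+p_e^j)\big\}.$$
Let $e\to\infty$ and apply martingale convergence. Use the first bound if $N_i=\infty$ and the second otherwise. There are finitely many $\sigma$, so the conclusion holds for all of them simultaneously. ∎

On $\mathtt{FAIL}^j_{\delta,N}$ we have $N_j<\infty$ and $\mu_j\ge y+\delta$. In each part, we bound the probability of this failure given $\mathcal F_\infty$, then take expectations and sum over $j$.

**Parts (a) and (b).** Write $F=F_\emptyset$, and let $\sigma$ always pull $j$. Since $u\le F$, Lemma F.1 and Markov's inequality give, for $y+\delta\le1$,
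$$\Pr[\mu_j\ge y+\delta\mid\mathcal F_\infty]\le\frac{F(y)+mc}{F(y+\delta)} .$$

In part (a), $F(p)=p^m$, so this is at most $(1-\delta)^m+mc\,\delta^{-m}\le2e^{-\delta m}$.

In part (b), $F(p)=(1+ap)^m-1$. The ratio is at most $1/(r-1)$, where $r=(1+a\delta/2)^m$. Finally, $\min\{1,1/(r-1)\}\le2/r$.

**Part (c).** Let $y'=\max\{y,c\}$, so that $u(y)=m(y'-c)$. Since $c\le\delta<\mu_i$ on the failure event, that event implies $\mu_j\ge y'+\delta$.

Let $\sigma$ pull $j$ until the running sum of (reward $-\,y'$) becomes negative or the episode ends. Call this number of pulls $\tau$. Afterwards, $\sigma$ pulls $i$ if $y>c$ and skips otherwise.

Then $v(\sigma\mid\vec\mu)-u(y)$ is the expected value of the stopped sum, which is always at least $-1$. If $\mu_j\ge y'+\delta$, Wald's identity and Lemma A.2(c) show that it is at least $\delta\,\mathbb E\tau\ge\delta^2m$. Lemma F.1 therefore gives
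$$\delta^2m\,\Pr[\mu_j\ge y'+\delta\mid\mathcal F_\infty]\le1.\qquad∎$$

## Appendix G. Proofs of Theorem 5.1 and Corollary 4.5

**Lemma G.1.** Let $f$ be $\Lambda$-Lipschitz in the $\ell_1$ norm. If arm $j$ has posterior mean below $c/(\Lambda m)$, then pulling it is not optimal.

*Proof.* Take any policy that pulls $j$ now. Privately draw a reward distribution for arm $j$ from its posterior. Whenever the policy calls for $j$, skip, and feed the policy a sample from that distribution.

Arms are independent, so the rewards seen by the policy have the same law as before. The fake rewards have expected sum below $c/\Lambda$, so the expected score drops by less than $c$. The cost drops by at least $c$. ∎

*Proof of Theorem 5.1.* The posterior mean of arm $j$ after $n$ samples converges to $\mu_j$ almost surely. So for some $N$, with positive probability it is below $c/(\Lambda m)$ after $N$ samples.

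By mutual absolute continuity, this event has positive probability under every distribution in the family. For the same reason, the histories at which agents act suboptimally are null under every choice of distributions. On this event, Lemma G.1 gives $N_j\le N$. ∎

*Proof of Corollary 4.5.* Suppose $u(1)=0$. Then the comparator is always $0$, and each agent has non-negative expected utility. So $\mathrm{BReg}(T)=0$.

Otherwise, choose $p_0<p_1<p_2<1$ with $u(p_0)>0$. With positive probability, $\mu_1\in[p_1,p_2]$ and all other means are at most $p_0$. On this event, the gap in Lemma 3.2 is at least $u(p_1)-u(p_0)>0$.

On $\{0,1\}^m$, the function $f$ is $f(\vec1)$-Lipschitz. By Lemmas A.2(a) and G.1, for some $N$ arm 1 is never pulled again if its first $N$ rewards are zeros. Given the means, this has probability at least $(1-p_2)^N$. Lemma 3.2 now gives $\mathrm{BReg}(T)=\Omega(T)$. ∎
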